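# Hamiltonization of the n-dimensional Chaplygin ball: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochgerner and García-Naranjo reduced the $n$-dimensional Chaplygin ball by a procedure called truncation. They asked which inertia operators and momentum values give a Hamiltonizable system, and whether the choice of truncation matters. We answer both questions for every $n\ge4$. At zero momentum we find all Hamiltonizable inertia operators. At nonzero momentum, Hamiltonization by a gauge transformation and a time change is possible only for Ad-invariant inertia. The same condition is necessary and sufficient for Hamiltonization of the whole reduced system by an arbitrary smooth Poisson bracket. For physical non-homogeneous balls in even dimension, we exclude every symplectic form and time change on every nonzero momentum level. We also remove the auxiliary hypothesis from the general truncation theorem.

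## 1. Introduction

### The problem

Let $(\cdot,\cdot)$ be the Euclidean product on $\mathbb R^n$. Put $a\wedge b=ab^T-ba^T$ and $a\odot b=ab^T+ba^T$. On $\mathfrak{so}(n)$ use $\langle\omega,\omega'\rangle=-\frac12\operatorname{tr}\omega\omega'$, so that $\langle\omega,a\wedge b\rangle=(a,\omega b)$. We regard a 4-form $\Psi$ as a symmetric operator on $\mathfrak{so}(n)$ by $\langle\Psi(a\wedge b),c\wedge d\rangle=\Psi(a,b,c,d)$.

Consider a balanced ball of unit mass and radius rolling without slipping on a hyperplane. Its inertia operator $I$ is symmetric and positive definite on $\mathfrak{so}(n)$. If $g\in SO(n)$ is its attitude, set $\omega=g^{-1}\dot g$ and $\gamma=g^{-1}e_n$. The equations of motion [FK] are
$$\dot k=[k,\omega],\qquad \dot\gamma=-\omega\gamma,\qquad k=I\omega+\omega\gamma\wedge\gamma. \tag{1}$$
They define a vector field $X$ on $\mathcal P=\mathfrak{so}(n)\times S^{n-1}$, with energy $H=\frac12\langle k,\omega\rangle$. The ball is *physical* if $I\omega=J\omega+\omega J$ for a positive definite symmetric matrix $J$.

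Let $Q$ be the orthogonal projection onto $\mathfrak h_\gamma=\mathfrak{so}(\gamma^\perp)$, and let $\mu=QI\omega$. The momentum $g\mu g^{-1}\in\mathfrak{so}(n-1)$ is conserved. For $\eta\in\mathfrak{so}(n-1)$ put
$$Y_\eta=\{(g^{-1}e_n,\,g^{-1}\eta g):g\in SO(n)\},\qquad M_\eta=\{(\omega,\gamma):(\gamma,\mu)\in Y_\eta\}.$$
Then $M_\eta$ is the Marsden–Weinstein quotient of $T^*SO(n)$ at $\eta$. Let $\Omega_\eta$ be its symplectic form. The truncation in [HG, Theorem 4.1] gives
$$i_X\sigma_\eta=dH,\qquad \sigma_\eta=\Omega_\eta+\Lambda,\qquad \Lambda=\sum_{i<j}\omega_{ij}\,d\gamma_i\wedge d\gamma_j. \tag{2}$$

We use three notions. In each, the Hamiltonian is the energy, and the time change $f$ is any smooth positive function. It may depend on the velocities.

* A *Hamiltonization on $M_\eta$* is a symplectic form $\sigma'$ with $i_X\sigma'=f\,dH$.
* It is of *gauge type* if $\sigma'=f(\Omega_\eta+\Xi)$, with $\Xi$ semibasic for $M_\eta\to Y_\eta$. This covers every truncation, and every "affine term" in the sense of [EKMR] for which the modified form descends to $M_\eta$.
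* A *Poisson Hamiltonization* is a smooth Poisson bracket with $X=f\{\cdot,H\}$, defined on $\mathcal P$ or just on a neighbourhood of $\{\omega=0\}$.

### Previous results

For $n=3$, Borisov and Mamaev [BM] found a Poisson Hamiltonization for every $I$. It was recovered by truncation in [HG].

For $n\ge4$, two Hamiltonizable cases were known. One is the homogeneous ball [HG]; see Remark 7 below. The other is due to Jovanović [J]: $\eta=0$ and $I^{-1}+1=\wedge^2B$, where $(\wedge^2B)(a\wedge b)=Ba\wedge Bb$.

Hochgerner [H] gave a criterion for conformal closedness of the truncated form at $\eta=0$, verified Jovanović's case with it, and listed $\eta\ne0$ as open. García-Naranjo [G] proved integrability results for axisymmetric balls. I know of no earlier classification for $n\geq4$.

### New results

In Theorems 1–3, $n\ge4$.

**Theorem 1.** *A Hamiltonization on $M_0$ exists if and only if*
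$$I^{-1}+1=\wedge^2B+\Psi,\qquad \Psi\in\bigoplus_j\wedge^4E_j, \tag{3}$$
*where $B$ is symmetric positive definite with eigenspaces $E_j$. In that case some truncation becomes closed on $M_0$ after multiplication by $f=(B\gamma,\gamma)^{-1/2}$. The particular form $\sigma_0$ is conformally closed if and only if (3) holds with $\Psi=0$.*

**Theorem 2.** *The following are equivalent.*

1. *$I$ is Ad-invariant. That is, $I$ is scalar, or $n=4$ and $I$ is a combination of the identity and the Hodge star.*
2. *A gauge-type Hamiltonization exists on $M_\eta$ for some $\eta\neq0$.*
3. *A gauge-type Hamiltonization exists on every $M_\eta$.*
4. *A Poisson Hamiltonization exists.*

**Theorem 3.** *Consider a physical ball with $J$ not scalar.*

1. *A Hamiltonization on $M_0$ exists if and only if $J$ has an eigenvalue of multiplicity $n-1$.*
2. *If $0<\operatorname{rank}\eta\le n-2$, there is no closed 2-form $\sigma'$ on $M_\eta$, degenerate or not, with $i_X\sigma'=f\,dH$ and $f>0$. For even $n$ this covers every $\eta\ne0$.*

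Theorems 1 and 2 settle the two questions raised in [HG, §4]. In particular, when $\Psi\ne0$ the truncation chosen in [HG] fails and another succeeds.

The last result concerns an arbitrary Chaplygin system with internal symmetry group $\mathsf H$, in the setting of [HG, §3]. Let $(T^*\Sigma,\Omega_{nh},H)$ be its compression, with vector field $X$. The group $\mathsf H$ acts freely and properly on $\Sigma$. By a *truncation* we mean an $\mathsf H$-invariant semibasic perturbation $\widetilde\Omega$ of the canonical form $\Omega$ such that $i_X\widetilde\Omega=dH$ and the standard momentum map is a momentum map for $\widetilde\Omega$. Such a form is automatically nondegenerate.

Theorem 3.3 of [HG] constructs a truncation from a connection for which $X$ is horizontal. Such a connection is provided there only away from the relative equilibria.

**Theorem 4.** *A truncation always exists on all of $T^*\Sigma$, with $\widetilde\Omega-\Omega$ linear in the momenta. These linear truncations form an affine space over the 3-forms on $\Sigma/\mathsf H$.*

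The use of 3-forms here follows García-Naranjo and Montaldi [GMo]. They, and also [BGTZ], treat momenta whose components are invariant functions, which is not the case for nonabelian $\mathsf H$. Global truncations for particular families appear in [HG, H].

**Scope.** On a single level $\eta\neq0$, symplectic forms that are not of gauge type are excluded only under the hypotheses of Theorem 3. We make no claim about integrability.

## 2. Proof of Theorem 4

Identify $T^*\Sigma$ with $T\Sigma$ by the metric. By [HG, Propositions 2.2 and 3.2], $H$ is invariant, the standard momentum map is conserved, and
$$\Omega_{nh}=\Omega-C(v;\cdot,\cdot).$$
Here $C$ is an invariant tensor on $\Sigma$. The value $C(v;y,z)$ is the pairing of the momentum of the horizontal lift of $v$ with the curvature $K(y,z)$ of the constraints.

Let $\zeta,\zeta'$ be infinitesimal generators of $\mathsf H$. Invariance of $H$ and conservation of momentum give $\Omega_{nh}(X,\zeta)=\Omega(X,\zeta)=0$. Hence $C(v;v,\zeta)=0$.

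The horizontal lifts of these generators are the generators of the internal action, so they are closed under brackets. Hence $K(\zeta,\zeta')=0$, and $C(v;\zeta,\zeta')=0$.

Choose a basis $\zeta_\alpha$ of generators. By these two identities, $c_\alpha(v,y)=C(v;y,\zeta_\alpha)$ is a 2-form that vanishes on vertical vectors. Let $\rho^\alpha$ be the components of any principal connection on $\Sigma\to\Sigma/\mathsf H$. Then $\Upsilon=\sum c_\alpha\wedge\rho^\alpha$ is an invariant 3-form with $\Upsilon(v,y,\zeta)=C(v;y,\zeta)$. Put
$$\widetilde\Omega=\Omega_{nh}+\Upsilon(v,\cdot,\cdot).$$
The added term is annihilated by $X$, and $\widetilde\Omega-\Omega$ is annihilated by the generators. So $\widetilde\Omega$ is a truncation.

Two linear truncations differ by an invariant tensor $E(v;y,z)$, skew in $y,z$, with $E(v;v,\cdot)=0$ and $E(v;\zeta,\cdot)=0$. These tensors are exactly the basic 3-forms. ∎

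## 3. The reduced equations

Write $P\omega=\omega\gamma\wedge\gamma$, so that $P=1-Q$. The first equation in (1) is equivalent to
$$(I+P)\dot\omega=[I\omega,\omega]. \tag{4}$$
Along a solution, the Euler–Lagrange expression of $\frac12\langle I\omega,\omega\rangle+\frac12|\dot\gamma|^2$ equals
$$(\dot\omega\gamma+\ddot\gamma,\delta\gamma)=\langle\omega,\dot\gamma\wedge\delta\gamma\rangle.$$
Thus the motion is geodesic motion for the metric $I+P$, with the additional force $i_X\Lambda$. This proves (2), with the convention $\Omega=dq\wedge dp$.

We use the mechanical connection on $SO(n)\to S^{n-1}$. Its vertical space is $\mathfrak h_\gamma$ and its horizontal space is $\ker QI$. Define positive definite operators
$$I_\gamma=QI|_{\mathfrak h_\gamma},\qquad S\xi=I^{-1}(\xi\wedge\gamma)\gamma\quad(\xi\perp\gamma).$$
For $x\perp\gamma$ we always write
$$\xi=S^{-1}x,\qquad p=x+\xi,\qquad \hat x=I^{-1}(\gamma\wedge\xi).$$
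Then $\hat x$ is the horizontal lift of $x$. With $x=\dot\gamma$,
$$\omega=\hat x+I_\gamma^{-1}\mu,\qquad 2H=(p,x)+\langle\mu,I_\gamma^{-1}\mu\rangle.$$

Let $F(x_1\wedge x_2)\in\mathfrak h_\gamma$ be the vertical part of the bracket of horizontal lifts. Thus $F$ is an endomorphism of $\mathfrak h_\gamma=\wedge^2\gamma^\perp$. For constant vectors $\xi_i$, the horizontal fields $I^{-1}(\gamma\wedge\xi_i)$ have bracket $[\hat x_1,\hat x_2]+I^{-1}(x_1\wedge\xi_2+\xi_1\wedge x_2)$. Therefore
$$I_\gamma F(x_1\wedge x_2)=QI[\hat x_1,\hat x_2]+x_1\wedge\xi_2+\xi_1\wedge x_2. \tag{5}$$
Since $[\gamma\wedge x_1,\gamma\wedge x_2]=-x_1\wedge x_2$, we have in particular
$$I_\gamma F=2\iota-I_\gamma\quad\text{if } I \text{ is the scalar }\iota\text{ on }\gamma\wedge\mathbb R^n. \tag{6}$$

Let $D$ be the induced connection on the bundle with fibres $\mathfrak h_\gamma$. For a section $a$, write $\mu_a=\langle\mu,a\rangle$. Take coordinates $q^i$ on the sphere. The standard reduced geodesic equations (Wong's equations; see [MMR]), with the force $i_X\Lambda$ added, are
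$$\begin{aligned}
\dot q^i&=x^i,\qquad\qquad \dot\mu_a=\mu_{D_xa}-\langle\mu,[a,I_\gamma^{-1}\mu]\rangle,\\
\dot p_i&=\langle\mu,(F+I_\gamma^{-1})(x\wedge\partial_i)\rangle+(\text{quadratic in }x)+(\text{quadratic in }\mu).
\end{aligned}\tag{7}$$

Splitting the Liouville form into horizontal and vertical parts gives
$$\Omega_\eta=-d\vartheta+\kappa_0,\qquad \vartheta=(p,d\gamma).$$
Here $\kappa_0$ is the closed minimal coupling form on $Y_\eta$. On each fibre $\mathcal O_\gamma\subset\mathfrak h_\gamma$ of $Y_\eta\to S^{n-1}$ it is the orbit symplectic form. Horizontal and vertical vectors are $\kappa_0$-orthogonal. On horizontal lifts to $Y_\eta$,
$$\kappa_0(x^h,y^h)=\langle\mu,F(x\wedge y)\rangle.$$

## 4. Zero momentum: proof of Theorem 1

Put $R=I^{-1}+1$ and $T=1+S$. Decompose $R=R^0+\Psi$, where $R^0$ satisfies the first Bianchi identity and $\Psi$ is a 4-form. Recall that $R^0$ is determined by the values $\langle R\Pi,\Pi\rangle$ on decomposable bivectors $\Pi$. Let $\nabla$ be the Levi-Civita connection of the round sphere.

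For a function $f=e^{-\phi}$ on the sphere, define
$$\beta(S\xi,z,y)=\langle R(\xi\wedge\gamma)-T\xi\wedge\nabla\phi,\ z\wedge y\rangle,\qquad \xi,z,y\perp\gamma. \tag{8}$$
Substitution in (2) gives $f\sigma_0=-d(f\vartheta)-f\beta(x,\cdot,\cdot)$. Consequently,
$$i_X\big(-d(f\vartheta)\big)=f\,dH\ \text{ on }M_0\quad\Longleftrightarrow\quad \beta\text{ is a 3-form}. \tag{9}$$
The case $\beta=0$ corresponds to the $\phi$-simplicity of [GMa].

Condition (9) determines $\phi$ up to a constant. Indeed, the difference $\chi$ of two solutions satisfies $(p,x)d\chi=d\chi(x)(p,\cdot)$, and we may take $0\ne x\in\ker d\chi$.

**Lemma 5.** *If $\sigma'$ is closed on $M_0$ and $i_X\sigma'=f\,dH$, then (9) holds for $f_0=f|_{x=0}$.*

*Proof.* Let $\delta_\epsilon(q,x)=(q,\epsilon x)$, and let $\sigma_{(1)}$ be the derivative of $\delta_\epsilon^*\sigma'$ at $\epsilon=0$. Since $\delta_\epsilon^*X=\epsilon X$ and $\delta_\epsilon^*H=\epsilon^2H$, we have $i_X\sigma_{(1)}=f_0\,dH$.

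The form $\sigma_{(1)}$ is closed and homogeneous of degree one. Cartan's formula for the Euler field gives $\sigma_{(1)}=-d(a_{ij}(q)x^jdq^i)$. The $dx^j$-components of $i_X\sigma_{(1)}=f_0dH$ give $a_{ij}x^i=f_0p_j$. The map $x\mapsto p$ is symmetric, so $\sigma_{(1)}=-d(f_0\vartheta)$. ∎

### Sufficiency

Assume (3). Put $b=(B\gamma,\gamma)$ and $\phi=\frac12\log b$. Then
$$T\xi=bB\xi-(B\xi,\gamma)B\gamma,\qquad \gamma+\nabla\phi=B\gamma/b.$$
Thus $B\xi\wedge B\gamma=T\xi\wedge(\gamma+\nabla\phi)$, and so $\beta(S\xi,z,y)=\Psi(\xi,\gamma,z,y)$.

By polarization, the condition on $\Psi$ in (3) is equivalent to
$$\Psi(a,Ba,\cdot,\cdot)=0\quad\text{for all }a\in\mathbb R^n. \tag{10}$$
Since $S\xi$ is a combination of $\xi$, $B\xi$ and $B\gamma$, it follows that $\beta(x,x,\cdot)=0$. So (9) holds.

The symplectic form obtained is $f(\sigma_0+\beta(x,\cdot,\cdot))$, which comes from a truncation by Theorem 4. If some positive multiple of $\sigma_0$ is closed, the proof of Lemma 5 gives $f_0\sigma_0=-d(f_0\vartheta)$. Hence $\sigma_0$ is conformally closed exactly when $\beta=0$, that is, when $\Psi=0$.

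For necessity we may assume (9), by Lemma 5.

### Necessity when $\phi$ is constant

Identify oriented planes with unit decomposable bivectors $\Pi$. Put $\omega_\Pi=I^{-1}\Pi$ and $K(\Pi)=\langle\omega_\Pi,\Pi\rangle$. A plane is critical for $K$ exactly when $\omega_\Pi$ preserves it.

For $\Pi=\xi\wedge\gamma$, condition (9) says that $(\omega_\Pi\gamma,\omega_\Pi y)=0$ for all $y\perp\gamma$. So $\gamma$ is an eigenvector of $\omega_\Pi^2$. Any unit vector of $\Pi$ can serve as $\gamma$. Hence every plane $\Pi$ lies in an eigenspace of $\omega_\Pi^2$.

Let $K$ attain its maximum $s$ at $\Pi_0$. Then $\omega_{\Pi_0}=s\Pi_0+\omega'$, with $\omega'\in\mathfrak{so}(\Pi_0^\perp)$. For a plane $\Pi'\subset\Pi_0^\perp$, the strict Cauchy–Schwarz inequality for $I^{-1}$ gives
$$\langle\omega',\Pi'\rangle^2<K(\Pi_0)K(\Pi')\le s^2.$$
So $\omega'$ has operator norm less than $s$, and the eigenvalue $s^2$ of $-\omega_{\Pi_0}^2$ has multiplicity exactly two.

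By continuity, each $\Pi$ near $\Pi_0$ is a whole eigenspace of $\omega_\Pi^2$. It is therefore preserved by $\omega_\Pi$, and is critical for $K$. Thus $K$ is constant near $\Pi_0$, and everywhere by analyticity. Hence $R^0=1+s$, and (3) holds with $B$ scalar.

### Necessity when $\phi$ is not constant

Write $R(a,b,c,d)=\langle R(a\wedge b),c\wedge d\rangle$. Let $u_i$ be an orthonormal eigenbasis of $S$, with eigenvalues $s_i>0$. The cyclic sum of (8) gives
$$3\Psi(u_i,\gamma,u_j,u_l)=(s_i+s_j+s_l)\,\beta(u_i,u_j,u_l). \tag{11}$$

Define skew operators $\beta_y$ by $(z,\beta_y\xi)=\beta(\xi,z,y)$. Differentiating $(T\xi,z)=R(\xi,\gamma,z,\gamma)$ gives
$$((\nabla_yT)\xi,z)=R(\xi,\gamma,z,y)+R(z,\gamma,\xi,y).$$
By (8), this means $\nabla_yT=2d\phi(y)T-Ty\odot\nabla\phi+[\beta_y,T]$. For $L=e^{2\phi}T^{-1}$ and $v=L\nabla\phi$ we obtain
$$\nabla_yL=y\odot v+[\beta_y,L]. \tag{12}$$

Work on a small connected open set $U$ on which $v\neq0$ and the eigenvalues $\ell_i$ of $L$ have constant multiplicities. Shrink $U$ so that the component of $v$ in each eigenspace vanishes either everywhere or nowhere.

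**Step 1: the commutator in (12) vanishes.** Take an eigenvalue $\ell$ whose eigenspace is not orthogonal to $v$. For every unit vector $u$ in that eigenspace, (12) gives $\nabla\ell=2(u,v)u$. So the eigenspace is a line, and $u$ is a unit normal to the level hypersurfaces of $\ell$.

Differentiating $Lu=\ell u$ along $y\perp u$ gives
$$\nabla_yu=(u,v)(\ell-L)^{-1}y+\beta_yu.$$
The form $(z,\nabla_yu)$ is symmetric on $u^\perp$, being a second fundamental form. Its skew part is $\beta(u,z,y)$. Hence $i_u\beta=0$, and (11) yields
$$\Psi(u,\gamma,\cdot,\cdot)=0. \tag{13}$$

Differentiate (13) along an eigenvector $u_i\perp u$. With $h_i=(u,v)/(\ell-\ell_i)$,
$$h_i\Psi(u_i,\gamma,\cdot,\cdot)+\Psi(u,u_i,\cdot,\cdot)=0.$$
Evaluate this on $(u_j,z)$ with $u_j\perp u$, and add the same equation with $i$ and $j$ exchanged. The result is $(h_i-h_j)\Psi(u_i,\gamma,u_j,z)=0$. By (11), $\beta(u_i,u_j,\cdot)=0$ whenever $\ell_i\ne\ell_j$. Together with $i_u\beta=0$, this proves $[\beta_y,L]=0$.

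**Step 2: $L$ is the restriction of a constant quadratic form.** The equation $\nabla_yL=y\odot v$ is classical in the theory of geodesically equivalent metrics. We solve it directly.

The Ricci identity on the sphere reads
$$y\odot(\nabla_zv+Lz)=z\odot(\nabla_yv+Ly).$$
Thus every vector is an eigenvector of $\nabla v+L$, and $\nabla v+L=\rho\,\mathrm{Id}$ for a function $\rho$.

Extend $L$ by $L\gamma=0$, and put $A=L-v\odot\gamma+\rho\gamma\gamma^T$. The ambient derivatives of $L$ and $v$ along $y$ are $\nabla_yL-\gamma\odot Ly$ and $\nabla_yv-(v,y)\gamma$. Therefore
$$dA=\alpha\,\gamma\gamma^T,\qquad \alpha=d\rho+2(v,\cdot).$$
Now $d^2A=0$ gives $\alpha(y)z=\alpha(z)y$ for all tangent vectors $y,z$. So $\alpha=0$. Thus $A$ is constant, and $L$ is its restriction to $\gamma^\perp$ as a quadratic form.

**Step 3: identification of $R$.** We have $d\log\det L=2d\phi$. Hence $T=c\operatorname{adj}L$ for a constant $c>0$. For unit $\xi\perp\gamma$ this says
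$$R(\xi,\gamma,\xi,\gamma)=c\det\big(A|_{\{\xi,\gamma\}^\perp}\big).$$
Choose an orthonormal basis with $A=\operatorname{diag}(a_1,\dots,a_n)$. By the Cauchy–Binet formula, the right side is the value at $\xi\wedge\gamma$ of the quadratic form of the operator
$$e_i\wedge e_j\mapsto c\Big(\prod_{l\ne i,j}a_l\Big)e_i\wedge e_j.$$
This operator satisfies the Bianchi identity. The equality holds on an open set of planes, and so on all planes by analyticity. Hence this operator is $R^0$.

Its diagonal entries are positive, since they are also diagonal entries of $R$. So the $a_l$ are nonzero and of one sign. They are positive because $L>0$. Thus $R^0=\wedge^2B$, with $B=\sqrt{c\det A}\,A^{-1}$.

Finally, $e^{2\phi}$ is proportional to $\det L=\det A\,(A^{-1}\gamma,\gamma)$. So $\gamma+\nabla\phi$ is parallel to $B\gamma$. The vector $\nabla\phi=L^{-1}v$ is a combination of eigenvectors that satisfy (13). Therefore $\Psi(B\gamma,\gamma,\cdot,\cdot)=0$ on $U$. This polynomial identity extends to all $\gamma$, and it is (10). ∎

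## 5. Proof of Theorem 2

The implication (3)⇒(2) is trivial. We prove that (1) implies (3) and (4), and that each of (2) and (4) implies (1). In this section $*$ denotes the Hodge star of $\mathbb R^4=\operatorname{span}(e_1,\dots,e_4)$.

### 5.1. Ad-invariant inertia

If $I$ is Ad-invariant, then $S=s$ and $I_\gamma=\iota$ are constant scalars. By (4), $\omega$ is constant. So $X$ is the reduced geodesic flow of the bi-invariant metric $(1+s)I$. Moreover,
$$2H=(1+s)\langle I\omega,\omega\rangle-\frac{s}{\iota}|\mu|^2.$$
Transport the canonical bracket by the Legendre map of this metric, and reduce it to $\mathcal P$. Then $|\mu|^2$ is a Casimir, so $X=\{\cdot,H\}$. The symplectic leaves are the $M_\eta$, with the gauge-type forms
$$-d\vartheta+(1+s)\kappa_0=\Omega_\eta+s\kappa_0.$$

### 5.2. A gauge-type Hamiltonization forces Ad-invariance

Let $\eta\ne0$, and let $\sigma'=f(\Omega_\eta+\Xi)$ be a gauge-type Hamiltonization.

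**Lemma 6.** *The function $f$ depends only on $\gamma$ and satisfies (9). There are a simple ideal of $\mathfrak{so}(n-1)$, with associated projections $\pi$ in the fibres $\mathfrak h_\gamma$, and a constant $c\ne0$, such that*
$$(c-f)\,\pi F=f\,\pi I_\gamma^{-1}. \tag{14}$$

*Proof.* Insert two vectors $u,u'$ tangent to a fibre of $M_\eta\to Y_\eta$ into $d\sigma'=0$. This gives $df(u)\,i_{u'}\Omega_\eta=df(u')\,i_u\Omega_\eta$. So $f$ is a function on $Y_\eta$.

The form
$$\kappa=\sigma'+d(f\vartheta)=df\wedge\vartheta+f\kappa_0+f\Xi$$
is closed and semibasic. It is therefore a closed form on $Y_\eta$.

The projection of $X$ to $Y_\eta$ is $x^h+V$, where $V$ is tangent to $\mathcal O_\gamma$ and independent of $x$. Since $i_X\Xi=i_X\Lambda$,
$$i_{x^h+V}(\kappa-f\kappa_0)+(p,x)\,df-df(x^h+V)\,\vartheta=f\langle\hat x+I_\gamma^{-1}\mu,\ x\wedge d\gamma\rangle.$$
Compare the terms quadratic in $x$. On vectors tangent to $\mathcal O_\gamma$ they give $f=f(\gamma)$. On horizontal vectors they give (9).

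The terms linear in $x$ now show that horizontal and vertical vectors are $\kappa$-orthogonal, and that
$$\kappa(x^h,y^h)=\langle\mu,F'(x\wedge y)\rangle,\qquad F'=f(F+I_\gamma^{-1}).$$

A closed form with this orthogonality has two standard properties (compare [GLS]). They follow by evaluating $d\kappa=0$ on triples containing one and two horizontal lifts respectively.

* Its restrictions to the fibres are preserved by parallel transport.
* Along each fibre, its contraction with the vertical part of $[x^h,y^h]$ is $d(\kappa(x^h,y^h))$.

Let $Z_a$ be the Hamiltonian field of $\mu_a$ on $(\mathcal O_\gamma,\kappa_0)$. Up to sign, it is infinitesimal conjugation by $a$. Applying the second property to $\kappa_0$, and then to $\kappa$, gives
$$i_{Z_{Fa}}\kappa=d\mu_{F'a}\quad\text{on }\mathcal O_\gamma,\qquad a\in\mathfrak h_\gamma. \tag{15}$$

Let $\mathfrak i$ be the ideal spanned by $\mathcal O_\gamma$, with projection $\pi_{\mathfrak i}$. Since $n\ge4$, the algebra $\mathfrak h_\gamma$ is semisimple, and the orbit has mean zero. So $\mu_a$ is constant on the orbit exactly when $\pi_{\mathfrak i}a=0$.

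If $\pi_{\mathfrak i}Fa=0$, then (15) gives $\pi_{\mathfrak i}F'a=0$, and hence $\pi_{\mathfrak i}I_\gamma^{-1}a=0$. Comparing ranks shows that $\pi_{\mathfrak i}F$ maps onto $\mathfrak i$.

Consequently there is a unique linear map $C:\mathfrak i\to\mathfrak i$ with $i_{Z_a}\kappa=d\mu_{Ca}$ on the orbit. It satisfies $\pi_{\mathfrak i}F'=C\pi_{\mathfrak i}F$. By Cartan's formula, $\kappa|_{\mathcal O_\gamma}$ is invariant under conjugation. So $C$ commutes with conjugation, and is a scalar $c$ on each simple ideal of $\mathfrak i$.

By the first property, $c$ does not depend on $\gamma$. If $c=0$, the corresponding orbit directions, taken at fixed $(\gamma,x)$, lie in the kernel of $\sigma'=-d(f\vartheta)+\kappa$. So $c\ne0$, and (14) follows. ∎

By (14), $c-f$ vanishes nowhere. Write $\pi F=\lambda\pi I_\gamma^{-1}$, with $\lambda=f/(c-f)$. By Section 4, (3) holds and $f$ is a constant multiple of $b^{-1/2}$, where $b=(B\gamma,\gamma)$.

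**The matrix $B$ is scalar.** The operators $F$, $I_\gamma$ and $\pi$ depend rationally on $\gamma$. Hence so do $\lambda$ and $f=c\lambda/(1+\lambda)$. Thus $\sqrt b\,P_2=P_1$ on the sphere, for polynomials $P_i$ that do not vanish identically there.

Since $\sqrt b$ is even, we may separate even and odd parts. After multiplying terms by powers of $|\gamma|^2$, we may take $P_1,P_2$ homogeneous of the same degree. Then $bP_2^2=|\gamma|^2P_1^2$ on $\mathbb R^n$. The irreducible polynomial $|\gamma|^2$ occurs to an odd power on the right, so it divides $b$.

Therefore $I^{-1}=s+\Psi$ and $S=s$, and $\lambda$ is constant. For $n=4$, this already says that $I$ is Ad-invariant.

**The case $n=5$.** In a suitable basis, $\Psi$ is $t*$ on $\mathfrak{so}(4)$ and zero on $e_5\wedge\mathbb R^4$. An element of $SO(5)$ taking $e_5$ to $-e_5$ reverses the orientation of $\mathbb R^4$. So at $\gamma=e_5$ and $\gamma=-e_5$, the map $\pi$ projects onto opposite eigenspaces of $*$. Formula (6) at these two points gives
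$$\frac2s-\frac1{s+t}=\lambda=\frac2s-\frac1{s-t}.$$
Hence $t=0$.

**The case $n\ge6$.** Now $\pi=1$, so $I_\gamma F=\lambda$. For $\omega\in\mathfrak{so}(n)$ put $\Theta_\omega=[\operatorname{ad}_\omega,I^{-1}]$. This is a 4-form, namely the infinitesimal rotation of $\Psi$ by $\omega$. Consider
$$a=\Theta_{\hat x_1}(\gamma\wedge\xi_2)=[\hat x_1,\hat x_2]-I^{-1}[\hat x_1,\gamma\wedge\xi_2].$$
Since $\Theta_{\hat x_1}$ is alternating and $x_2=s\xi_2$, we have $a\in\mathfrak h_\gamma$ and $a\perp x_1\wedge x_2$. On the other hand, (5) gives
$$QIa=(\lambda-1/s)\,x_1\wedge x_2.$$
Thus $\langle Ia,a\rangle=0$, so $a=0$.

The six-linear form
$$\Theta(v_1,\dots,v_6)=\Theta_{I^{-1}(v_1\wedge v_2)}(v_3,\dots,v_6)$$
therefore vanishes when $v_1=v_3$. It is skew in its first two arguments and alternating in its last four. Hence it is alternating in all six.

Its alternation is a multiple of the alternation of $\Psi(I^{-1}(v_1\wedge v_2)v_3,v_4,v_5,v_6)$. The term $s$ in $I^{-1}=s+\Psi$ contributes zero, because each of its summands contains a symmetric factor $(v_i,v_3)$. The term $\Psi$ contributes a multiple of $\sum_l i_{e_l}\Psi\wedge i_{e_l}\Psi$. This is also zero, because 3-forms square to zero.

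So $\Theta=0$. As $I^{-1}$ is onto, $\Theta_\omega=0$ for every $\omega$. Thus $I$ is Ad-invariant.

**Remark 7.** For a truncation, $\Xi$ is semibasic over the sphere. Then $\kappa=f\kappa_0$ on the fibres, so $c=f$, contradicting (14). Hence for $n\ge4$ and $\eta\ne0$, *no truncation is conformally closed, even when $I=1$*.

In particular, the closedness asserted in the proof of [HG, Corollary 4.3] fails on these levels. This can be seen directly. If $\delta\mu\ne0$ is tangent to $\mathcal O_\gamma$, then (2) gives
$$d\sigma_\eta(\delta\mu,y^h,z^h)=\langle I_\gamma^{-1}\delta\mu,y\wedge z\rangle,$$
which is nonzero for some $y,z$. The conclusion of that corollary, that the homogeneous ball is Hamiltonian, is correct by §5.1.

### 5.3. A Poisson Hamiltonization forces Ad-invariance

**Reduction to a linear bracket.** Suppose $X=f\{\cdot,H\}$ near $\{k=0\}$. Both $\dot k$ and $\partial H/\partial q$ are quadratic in $k$, while $\partial H/\partial k$ is linear and invertible. Hence $\{k_\alpha,k_\beta\}=0$ at $k=0$.

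Let $\delta_\epsilon(q,k)=(q,\epsilon k)$, and set
$$\{u,u'\}_\epsilon=\epsilon\,\{u\circ\delta_\epsilon^{-1},u'\circ\delta_\epsilon^{-1}\}\circ\delta_\epsilon.$$
These are Poisson brackets, and $X=(f\circ\delta_\epsilon)\{\cdot,H\}_\epsilon$ by homogeneity. As $\epsilon\to0$ they converge with all derivatives on compact sets.

Passing to the limit, we may assume that $f=f(\gamma)$ and $\{q^i,q^j\}=0$, that $\{q^i,k_\alpha\}$ depends only on $q$, and that $\{k_\alpha,k_\beta\}$ is linear in $k$.

**Determination of the bracket.** Use the fibre coordinates $P_i=fp_i$ and $\mu$. Then $f\,\partial H/\partial P_i=x^i$. The equation $\dot q^i=x^i$ forces
$$\{q^i,P_j\}=\delta^i_j,\qquad \{q^i,\mu_a\}=0.$$
By the Jacobi identity with $q^i$, the brackets among the $P_j$ and $\mu_a$ do not depend on $P$. In particular, $\{\mu_a,\mu_{a'}\}=-\mu_{[a,a']'}$ for a fibrewise bracket $[\,,]'$.

Comparison with (7) now gives, with $F'=f(F+I_\gamma^{-1})$,
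$$\{\mu_a,P_j\}=\mu_{D_ja},\qquad \{P_i,P_j\}=-\mu_{F'(\partial_i\wedge\partial_j)},$$
$$f\langle\mu,[a,I_\gamma^{-1}\mu]'\rangle=\langle\mu,[a,I_\gamma^{-1}\mu]\rangle. \tag{16}$$
The Jacobi identity for $(P_i,P_j,\mu_a)$ yields
$$[F'(\partial_i\wedge\partial_j),a]'=[D_i,D_j]a=[F(\partial_i\wedge\partial_j),a].$$

If $F'a=0$, then $Fa$ is therefore central, hence zero. Then $I_\gamma^{-1}a=0$, so $a=0$. Thus $F'$ is invertible, and
$$[a,a']'=[Na,a'],\qquad N=FF'^{-1}.$$
The Jacobi identity for $(P_i,\mu_a,\mu_{a'})$ says that $D$ is a derivation of $[\,,]'$. It is also a derivation of $[\,,]$. So $N$ is parallel.

**Conclusion.** Equation (16) becomes $\langle\mu,[(fN-1)a,I_\gamma^{-1}\mu]\rangle=0$. The operator $fN-1=-fI_\gamma^{-1}F'^{-1}$ is invertible. Hence $[\mu,I_\gamma^{-1}\mu]=0$ for all $\mu$. This means that $I_\gamma$ is $SO(\gamma^\perp)$-invariant, for every $\gamma$.

So $\langle I\Pi,\Pi\rangle$ takes the same value on any two planes in a common hyperplane. Since $n\ge4$, any two planes are joined by a chain of such pairs. Therefore $I=\iota+\Psi'$, for a scalar $\iota$ and a 4-form $\Psi'$. For $n=4$ we are done.

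For $n\ge6$, the restriction of $\Psi'$ to each hyperplane is a rotation-invariant 4-form in dimension at least five. It vanishes, so $\Psi'=0$.

For $n=5$, write $\Psi'=t*$ as before, with $|t|<\iota$. At $\gamma=\pm e_5$, formula (6) gives
$$fN=(2\iota-I_\gamma)(2\iota+1-I_\gamma)^{-1}.$$
Its eigenvalues on the two eigenspaces of $*$ are $h(\iota-t)$ and $h(\iota+t)$, where $h(r)=r/(1+r)$. Parallel transport from $e_5$ to $-e_5$ exchanges these eigenspaces and preserves $N$. So the positive number $h(\iota-t)/h(\iota+t)$ equals its reciprocal. Thus $t=0$. ∎

## 6. Physical balls: proof of Theorem 3

Choose the basis so that $J=\operatorname{diag}(J_1,\dots,J_n)$.

### 6.1. Zero momentum

The operator $R$ is diagonal, with entries $r_{ij}=1+(J_i+J_j)^{-1}$. So $\Psi=0$ in (3). A positive definite $B$ is determined by $\wedge^2B$. It therefore commutes with all coordinate reflections, and is diagonal. Thus (3) reads $r_{ij}=b_ib_j$.

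For distinct indices, the resulting identity $r_{ij}r_{kl}=r_{ik}r_{jl}$ simplifies to
$$(J_i-J_l)(J_k-J_j)=0.$$
So, of any two disjoint pairs of the $J_i$, one consists of equal numbers. This forces $n-1$ of them to coincide.

Conversely, if $J_1=\dots=J_{n-1}$, take $b_1=\dots=b_{n-1}=\sqrt{r_{12}}$ and $b_n=r_{1n}/b_1$. This proves part 1. The relation between Jovanović's operators and axial symmetry was already noted in [J, G].

### 6.2. An obstruction at equilibria

**Lemma 8.** *Let $X$ vanish at a point, with linearization $A$. Let $\tau$ be a smooth 2-form with $i_X\tau=0$. Suppose that, in the complexified tangent space,*
$$e\in\ker A\cap\operatorname{im}A,\qquad Au_\pm=\pm\nu u_\pm,\qquad\nu\ne0.$$
*Then $d\tau(e,u_+,u_-)=0$.*

*Proof.* In local coordinates, differentiate $\tau(X,\cdot)=0$ at the equilibrium. One derivative shows that $\operatorname{im}A\subset\ker\tau$. Two derivatives then give
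$$(\partial_a\tau)(Ab,c)+(\partial_b\tau)(Aa,c)=0\qquad\text{for }c\in\operatorname{im}A.$$
The choice $(a,b,c)=(e,u_+,u_-)$ gives $(\partial_e\tau)(u_+,u_-)=0$. The choice $(u_+,u_-,e)$ gives $(\partial_{u_+}\tau)(u_-,e)+(\partial_{u_-}\tau)(e,u_+)=0$. The sum of these two expressions is $d\tau(e,u_+,u_-)$. ∎

Suppose that $\sigma'$ is closed and $i_X\sigma'=f\,dH$. Apply the lemma to $\tau=\sigma'-f\sigma_\eta$. At an equilibrium, $\sigma_\eta(A\cdot,\cdot)$ is the Hessian of $H$. Its symmetry gives $\sigma_\eta(e,u_\pm)=0$. We obtain
$$df(e)\,\sigma_\eta(u_+,u_-)+f\,d\Lambda(e,u_+,u_-)=0. \tag{17}$$
We show that (17) cannot hold for all pairs $u_\pm$.

### 6.3. Reduction to dimension four

Number the axes so that $J_1,\dots,J_4$ are not all equal. Let $\operatorname{rank}\eta=2r\le n-2$. Fix
$$\omega''=\sum_{j=2}^r w_j\,e_{2j+1}\wedge e_{2j+2}.$$
By (4), the set where $\gamma\in\mathbb R^4$ and $\omega\in\mathfrak{so}(4)+\omega''$ is invariant. It carries the dynamics of the four-dimensional ball, with the energy shifted by a constant. On this set $\mu=\mu'+I\omega''$, where $\mu'$ is the four-dimensional momentum.

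Since $\eta$ has a kernel in $\mathbb R^{n-1}$, its orbit is determined by its singular values. So we can choose the $w_j$ and a level $|\mu'|=\text{const}>0$ whose points lie in $M_\eta$. Closed forms pull back to closed forms. It therefore suffices to treat $n=4$.

According to the multiplicities of $J_1,\dots,J_4$, we can renumber the axes so that $J_3\ne J_4$ and one of the following holds:

* **(i)** $\{J_1,J_2\}\cap\{J_3,J_4\}=\emptyset$;
* **(ii)** $J_1=J_2=J_3$;
* **(iii)** $J_1=J_3$ and $J_2=J_4$.

### 6.4. A circle of equilibria

Put $\iota=J_1+J_2$. After rescaling $\omega$, the level is $|\mu|=\iota$. It contains the equilibria
$$\omega=e_1\wedge e_2,\qquad \gamma=\cos\theta\,e_3+\sin\theta\,e_4.$$
Let $W=\operatorname{span}(e_3,e_4)$ and $\gamma'=d\gamma/d\theta$. Tangent vectors to the level at such a point have the form
$$\delta\omega=e_1\wedge z_1+e_2\wedge z_2+\zeta\,\gamma\wedge\gamma',\qquad \delta\gamma=y_1e_1+y_2e_2+\varepsilon\gamma',$$
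with $z_i\in W$. Define operators on $W$ by
$$G_i=J_i+J+\gamma\gamma^T,\qquad N_i=J_i-J,\qquad E=\iota+\gamma\gamma^T.$$
Note that $E=G_1+N_2=G_2+N_1$.

Since $[I\omega,\omega]=[J,\omega^2]$, the linearized equations are
$$G_1\dot z_1=N_1z_2,\qquad G_2\dot z_2=-N_2z_1,\qquad \dot\zeta=0,$$
$$\dot y_1=-y_2-(z_1,\gamma),\qquad \dot y_2=y_1-(z_2,\gamma),\qquad\dot\varepsilon=\zeta.$$
Thus $e=\partial_\varepsilon$ lies in $\ker A\cap\operatorname{im}A$. Extend $(\cdot,\cdot)$ complex-bilinearly. From (2),
$$d\Lambda(e,u,\tilde u)=\sum_{i=1}^2\big[(z_i,\gamma')\tilde y_i-(\tilde z_i,\gamma')y_i\big]. \tag{18}$$

**The first pair.** Take conjugate eigenvectors $u_\pm$ in the complexified $(y_1,y_2)$-plane, with eigenvalues $\pm i$. Then (18) vanishes.

This plane is tangent to a surface in the level on which $\omega=w\,e_1\wedge e_2$, with $w^2(1-|y|^2)=1$. On that surface $2H=(\iota+|y|^2)/(1-|y|^2)$. So the Hessian of $H$ is positive definite on the plane, and $\sigma_\eta(u_+,u_-)\ne0$. Hence (17) gives $df(e)=0$.

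**The other pairs.** Let $(z_1,z_2)$ solve
$$\nu G_1z_1=N_1z_2,\qquad \nu G_2z_2=-N_2z_1,\qquad \nu\ne0. \tag{19}$$
Set $\zeta=\varepsilon=0$ and
$$y_1=\frac{(G_2z_2,\gamma)}{\iota+1},\qquad y_2=-\frac{(G_1z_1,\gamma)}{\iota+1}.$$
Since $E\gamma=(\iota+1)\gamma$, this defines an eigenvector $u_+$ with eigenvalue $\nu$. Changing the signs of $z_2$ and $y_1$ gives an eigenvector $u_-$ with eigenvalue $-\nu$.

As $df(e)=0$, equations (17) and (18) force
$$\mathcal T:=(G_1z_1,\gamma)(z_2,\gamma')+(G_2z_2,\gamma)(z_1,\gamma')=0 \tag{20}$$
for every $\theta$ and every solution of (19). We contradict (20) in each of the three cases.

**Case (i).** The numbers $\nu^2$ are the eigenvalues of the invertible matrix $-G_1^{-1}N_1G_2^{-1}N_2$. At $\theta=0$ and $\theta=\pi/2$ they are
$$-\frac{(J_1-J_j)(J_2-J_j)}{(J_1+J_j+\gamma_j^2)(J_2+J_j+\gamma_j^2)},\qquad j=3,4.$$
Their ratio is different at these two angles. So we can choose $\theta$ with $\sin2\theta\ne0$ and $\nu_1^2\ne\nu_2^2$.

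For the two corresponding solutions of (19), put $w_i^j=G_iz_i^j$. Then
$$\nu_jE^{-1}w_1^j=(G_2^{-1}-E^{-1})w_2^j,\qquad \nu_jE^{-1}w_2^j=-(G_1^{-1}-E^{-1})w_1^j.$$
Let $m_{jl}=(E^{-1}w_1^j,w_2^l)$. These equations show that both $\nu_jm_{jl}$ and $\nu_lm_{jl}$ are symmetric in $j,l$. Hence $m_{12}=m_{21}=0$.

Both $\{w_1^j\}$ and $\{w_2^j\}$ are bases of $W\otimes\mathbb C$. So we can scale the solutions to make $m_{jj}=1$. Then $\sum_jw_2^j(w_1^j)^T=E$. Summing (20) over the two solutions gives
$$\begin{aligned}
\mathcal T_1+\mathcal T_2&=\big(E\gamma,(G_1^{-1}+G_2^{-1})\gamma'\big)\\
&=(\iota+1)(J_3-J_4)\sin\theta\cos\theta\left(\frac1{\det G_1}+\frac1{\det G_2}\right)\ne0.
\end{aligned}$$

**Cases (ii) and (iii).** Put $d=J_3-J_4$, so that $N_1=d\,e_4e_4^T$. In case (ii), $N_2=d\,e_4e_4^T$, and we set $m=4$. In case (iii), $N_2=-d\,e_3e_3^T$, and we set $m=3$.

For $\sin2\theta\ne0$, all entries of $G_1^{-1}$ and $G_2^{-1}$ in the basis $e_3,e_4$ are nonzero. Hence (19) has a solution
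$$z_1=G_1^{-1}e_4,\qquad z_2=c\,G_2^{-1}e_m,\qquad \nu^2=\mp d^2(G_1^{-1})_{m4}(G_2^{-1})_{m4}\neq0,$$
with $c\ne0$. The sign is minus in case (ii) and plus in case (iii).

In case (ii) we have $G_1=G_2$, so
$$\mathcal T/c=2\sin\theta\,(G_1^{-1}e_4,\gamma').$$
In case (iii),
$$\mathcal T/c=\sin\theta\,(G_2^{-1}e_3,\gamma')+\cos\theta\,(G_1^{-1}e_4,\gamma').$$
As $\theta\to0$, we have $(G_1^{-1}e_4,\gamma')\to(J_1+J_4)^{-1}>0$. So in both cases $\mathcal T\ne0$ for small $\theta\ne0$.

This contradicts (20), and proves part 2. ∎
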